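# Optimal Eddy-Current Coupling of a Bose-Einstein Condensate to a Superconductor of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly eddy currents can couple the center-of-mass motion of a dipolar Bose-Einstein condensate to a superconductor located behind a given plane. Let $\gamma_0\ll1$ be the relative frequency shift caused by a superconducting half space. We find the exact range of first-order shifts over all shapes and penetration depths. For a spherical cloud it extends from $-0.144\,\gamma_0$ to $1.144\,\gamma_0$. If the superconductor may contain capacitors, the scale of the effect changes from $\gamma_0$ to $\sqrt{\gamma_0}$. To leading order, a line carrying a fraction $f$ of the center-of-mass strength can be shifted by $\frac12\sqrt{\gamma_0(1-f)/f}$ and no further. An explicit coil reaches this limit and absorbs the whole oscillation in $1/(2\sqrt{\gamma_0})$ trap periods, the shortest possible time. A tuned coil also accelerates the resonant excitation of the breather mode.

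## 1. Introduction

Hybrid systems of cold atoms and superconductors require a coupling that is large enough to be used. For internal atomic states, microwave resonators offer such a coupling [1], and condensates have been trapped on superconducting chips [2]. The motion of a Bose-Einstein condensate (BEC) is much harder to couple, because a dilute cloud hardly disturbs a solid.

Sapina and Dahm [3] showed that a dipolar BEC does couple to the eddy currents it induces in a superconducting half space. They estimated a relative shift $0.11\,\varepsilon_D(\lambda_x/x_d)^4$ of the center-of-mass frequency, about $10^{-3}$ for $^{52}$Cr. Here $\varepsilon_D$ is the relative dipolar strength, $\lambda_x$ the cloud radius and $x_d$ the distance from the surface. They also found a resonance with the breather mode numerically. Their later work [4] treats three-dimensional clouds, larger amplitudes and other polarizations, again for a half space.

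Several ideas from other fields are relevant when the half space is abandoned. Coupling trapped particles to tuned circuits is familiar from ion traps [5], and a coil has been proposed as a detector for falling dipolar clouds [6]. Pickup coils for levitated particles have been optimized within given families of windings [7], and minimum-inductance coils are designed with stream functions [8]. Shape-independent bounds on Casimir-Polder forces have been obtained from inequalities for a response operator [9].

Here we optimize the eddy current effect over all superconducting structures. We derive bounds that hold for every cloud shape and polarization, and we construct superconductors that approach them. Reshaping the superconductor can always exceed the half-space shift and can also reverse its sign, but for compact clouds the gain is small. A resonant structure replaces the shift by half its square root. It therefore halves the exponent in any scaling law obtained for the half space, whatever cloud is used.

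## 2. Interaction between a superconductor of arbitrary shape and the condensate

We take $N$ atoms of mass $M$ at zero temperature in a harmonic trap $V_T$. The trap minimum lies at height $x_d$ above the plane $x=0$, and $\omega_x$ is the trap frequency normal to this plane. All magnetic moments equal $m\mathbf e$, with a fixed unit vector $\mathbf e$, and $g_D=\mu_0m^2$. Static applied fields are counted as part of $V_T$. As in [3, 4], we neglect the exponentially small tail of the density $n$ that reaches the surface.

The Gross-Pitaevskii energy is the sum of the flow energy and a functional $W_{\rm GP}[n]$. The latter contains the trap, the quantum pressure and the contact and dipolar interactions. We will only use that the equilibrium is stable and that all terms except the trap are translation invariant. The Thomas-Fermi approximation is not needed.

For divergence-free current densities we use the scalar product

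$$
\langle j,j'\rangle=\frac{\mu_0}{4\pi}\iint \mathrm d\mathbf r\,\mathrm d\mathbf r'\,\frac{\mathbf j(\mathbf r)\cdot\mathbf j'(\mathbf r')}{|\mathbf r-\mathbf r'|},\tag{1}
$$

so that $\frac12\|j\|^2$ is the magnetic field energy. A sheet current $\nabla\times[g(y,z)\delta(x)\hat{\mathbf x}]$ has the normal field $\hat B_x=\frac12\mu_0k\,\hat g\,e^{-k|x|}$, where $\mathbf k=(0,k_y,k_z)$ is the Fourier variable in the plane. Its squared norm is $\frac12\mu_0\int k|\hat g|^2\,\mathrm d^2k/(2\pi)^2$.

Using the Fourier transform $e^{-k|x|}/2k$ of $1/4\pi r$, one finds that in $x<0$ the BEC produces the same field as the sheet current $b$ with stream function

$$
\hat g(\mathbf k)=m\Big(e_x+i\frac{\mathbf k\cdot\mathbf e}{k}\Big)\int\mathrm d\mathbf r\,n(\mathbf r)\,e^{-kx-i\mathbf k\cdot\mathbf r}.\tag{2}
$$

By reciprocity, the Zeeman energy of the BEC in the field of any current $j$ in $x\le0$ is $-\langle b,j\rangle$. We write $b=\int n\,\beta\,\mathrm d\mathbf r$, where $\beta(\mathbf r)$ is the sheet current belonging to one atom at $\mathbf r$.

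Now let a vortex-free London superconductor occupy any region of $x\le0$. It may be disconnected or multiply connected, and its penetration depth $\lambda_L$ may vary in space. The kinetic energy of a supercurrent is $\frac12T(j)$, with $T(j)=\mu_0\int\lambda_L^2|\mathbf j|^2$. The London equation at zero fluxoid says that the eddy current minimizes $\frac12\|j\|^2+\frac12T(j)+\langle b,j\rangle$. We write the minimizer as $j=-Kb$. The BEC then acquires the potential energy $\frac12\langle b,Kb\rangle$, where

$$
\langle b,Kb\rangle=\max_j\big[2\langle b,j\rangle-\|j\|^2-T(j)\big]\tag{3}
$$

and $j$ runs over the currents in the superconductor. The operator $K$ is symmetric. Choosing $j=0$ on the one hand, and dropping $T$ and the restriction on $j$ on the other, gives

$$
0\le K\le1.\tag{4}
$$

The perfect mirror of [3] has $Kb=b$.

The sharpness of our results rests on a converse of (4). *For every finite-dimensional space $\mathcal W$ of sheet currents there is a sequence of superconductors in $x<0$, each consisting of $\dim\mathcal W$ closed wires, such that for all $b,b'$*

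$$
\langle b,Kb'\rangle\to\langle b,P_{\mathcal W}b'\rangle,\tag{5}
$$

*where $P_{\mathcal W}$ is the orthogonal projection onto $\mathcal W$. If the wires are prevented from carrying a net current, the limit is zero.* We prove this in three steps.

First we replace a basis of $\mathcal W$, with stream functions $g_\alpha$, by solenoids. Smooth compactly supported stream functions are dense, so we may assume that the $g_\alpha$ are of this type. We spread the magnetization $g_\alpha\delta(x)\hat{\mathbf x}$ uniformly over the layer $-2\alpha h<x<-(2\alpha-1)h$. By dominated convergence in Fourier space, the error in the norm (1) vanishes as $h\to0$.

Any magnetization satisfies $\|\nabla\times\mathbf M\|^2\le\mu_0\int|\mathbf M|^2$. By the Vitali covering theorem, $g_\alpha$ can be approximated in mean square by a function with rational constant values on finitely many disjoint closed discs and zero elsewhere. Each basis current is therefore arbitrarily close to the current $\tilde u_\alpha$ of a finite set of ideal solenoids with commensurate strengths. All these solenoids are disjoint. By a diagonal argument it suffices to prove (5) for the span of the $\tilde u_\alpha$, whose projection we call $P$.

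Second, we wind the solenoids. Each becomes a helix whose number of turns is proportional to its strength and to a large integer $\ell$. The helices with the same $\alpha$ are joined in series by leads of bounded total length. This gives closed curves of length $O(\ell)$ and bounded curvature, whose strands stay at least a distance of order $1/\ell$ apart. We thicken them to wires of radius $a\propto\ell^{-2}$ and choose $\lambda_L=a$.

Let $w_\alpha$ be the uniform current in wire $\alpha$ that reproduces the ampere-turns of $\tilde u_\alpha$. Its net current is $O(1/\ell)$, so $T(w_\alpha)=O(1/\ell)$. Integrals of continuous functions against $w_\alpha$ are Riemann sums for those against $\tilde u_\alpha$, up to $O(1/\ell)$.

To pass to the singular kernel in (1), note that the integral of $|\mathbf w_\alpha|$ over a ball of radius $r$ is $O(r^2+r/\ell)$ for $r>a$, and $O(r^3/\ell a^2)$ for $r<a$. Distances $|\mathbf r-\mathbf r'|<\epsilon$ thus contribute only $O(\epsilon+\ell^{-1}\ln\ell)$ to (1). Letting $\ell\to\infty$ and then $\epsilon\to0$ gives $\|w_\alpha-\tilde u_\alpha\|\to0$. Combinations of the $w_\alpha$, used as trial currents in (3), now show that $\liminf\langle b,Kb\rangle\ge\|Pb\|^2$.

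Third, we show that no other currents contribute in the limit. The maximizer $j$ in (3) obeys $\|j\|^2+T(j)\le\|b\|^2$. The wires have volume $O(\ell a^2)$, so the Cauchy-Schwarz inequality gives $\int|\mathbf j|=O(\ell^{1/2})$. We subtract the combination of the $w_\alpha$ with the same net currents. The remainder $j'$ has no net current and also satisfies $\int|\mathbf j'|=O(\ell^{1/2})$.

Let $v$ be a smooth test current with vector potential $\mathbf A$. Inside a wire,

$$
\mathbf A=\nabla\chi+A_\parallel(l)\nabla l+O(a).
$$

Here $l$ is the arc length of the nearest point on the axis, $A_\parallel$ is the tangential component at that point, and $\chi$ is the line integral of $\mathbf A$ from that point outward. The first term integrates to zero against $j'$ because $j'$ is divergence-free. The second does so because $j'$ has no net current. Hence $\langle v,j'\rangle=O(a\ell^{1/2})\to0$.

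The $\tilde u_\alpha$ are linearly independent, so testing with suitable $v$ shows that the subtracted coefficients stay bounded. Every weak limit point of $j$ therefore lies in the span of the $\tilde u_\alpha$. Lower semicontinuity of the norm in (3) gives $\limsup\langle b,Kb\rangle\le\|Pb\|^2$, and (5) follows by polarization. If net currents are forbidden, then $j=j'$ and the limit is zero.

## 3. Center-of-mass frequency shift

According to (2), raising the cloud by $X$ multiplies $\hat g$ by $e^{-kX}$. We therefore introduce the sheet currents $b_p=(-\partial_X)^pb$, with stream functions $k^p\hat g$, evaluated at the equilibrium density. Their scalar products are $\langle b_p,b_{p'}\rangle=S_{p+p'}$, where

$$
S_p=\frac{\mu_0}{2}\int\frac{\mathrm d^2k}{(2\pi)^2}\,k^{p+1}|\hat g|^2 .\tag{6}
$$

To count orders we replace $b$ by $\sqrt\eta\,b$, so that $S_p=O(\eta)$, and set $\eta=1$ in the results.

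Small oscillations are described by irrotational displacement fields $\xi$, with $\delta n=-\nabla\cdot(n\boldsymbol\xi)$. We use the scalar product $(\xi,\xi')=M\int n\,\boldsymbol\xi\cdot\boldsymbol\xi'$ and denote its norm by $|\xi|$. The linearized Gross-Pitaevskii equation reads $\ddot\xi=-A\xi$, where $A\ge0$ is the Hessian of $W=W_{\rm GP}+\frac12\langle b,Kb\rangle$. Explicitly, $A\xi=\nabla\delta\mu/M$ with

$$
\mu=\frac{\delta W}{\delta n}=\mu_{\rm inv}+V_T+\langle\beta,Kb\rangle ,
$$

where $\mu_{\rm inv}$ collects the translation-invariant terms.

A unit translation along $x$ changes $b$ by $-b_1$ and $\mu_{\rm inv}$ by $-\partial_x\mu_{\rm inv}$. Since $\mu$ is constant in equilibrium, $-\partial_x\mu_{\rm inv}=\partial_xV_T+\langle\partial_x\beta,Kb_0\rangle$. For the normalized translation $\xi_0=\hat{\mathbf x}/\sqrt{NM}$ we obtain the exact relation

$$
A\xi_0=\omega_x^2\xi_0+R,\qquad
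\mathbf R=\frac{\nabla\big[\langle\partial_x\beta,Kb_0\rangle-\langle\beta,Kb_1\rangle\big]}{M\sqrt{NM}} .\tag{7}
$$

We put $\rho=|R|/\omega_x^2$. By (4), $M\omega_x^2\rho$ is at most the root mean square over the cloud of $\|\nabla\partial_x\beta\|\sqrt{S_0}+\|\nabla\beta\|\sqrt{S_2}$. Hence $\rho=O(\eta)$, uniformly over all superconductors.

Assume that $\omega_x$ is a simple eigenfrequency of the isolated BEC. First-order perturbation theory, as in [3, 10], gives the relative shift

$$
\gamma=\frac{(\xi_0,R)}{2\omega_x^2}=\frac{\langle b_1,Kb_1\rangle+\langle b_0,Kb_2\rangle}{2NM\omega_x^2},\tag{8}
$$

with corrections $O(\eta^2)$. For a degenerate frequency, (8) is the mean shift of the motion along $x$. For the mirror, (8) reduces to

$$
\gamma_0=\frac{S_2}{NM\omega_x^2}.\tag{9}
$$

The formulas of [3, 4] give $2\gamma_0$, because they use the full pair energy of the cloud and its image. The image is induced, so the energy is half of that pair energy. Our normalization reproduces the standard levitation potential $g_DN^2(1+e_x^2)/64\pi x_d^3$ of a point dipole [11].

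The numerator of (8) equals $\operatorname{tr}(KC)$, where

$$
C=|b_1\rangle\langle b_1|+\tfrac12|b_0\rangle\langle b_2|+\tfrac12|b_2\rangle\langle b_0| .
$$

The currents $b_0,b_1,b_2$ are linearly independent, since $\hat g\neq0$ almost everywhere near $\mathbf k=0$. By Sylvester's law of inertia, $C$ has two positive eigenvalues and one negative eigenvalue $\tau_-$. Writing $C$ in the basis $b_0,b_1,b_2$ shows that they are the roots of

$$
\tau^3-2S_2\tau^2+\Big(\tfrac54S_2^2-S_1S_3-\tfrac14S_0S_4\Big)\tau+\tfrac14\det(S_{p+p'})_{p,p'=0}^{2}=0 .\tag{10}
$$

In the eigenbasis of $C$, the diagonal elements of $K$ lie between 0 and 1. Since $\operatorname{tr}C=2S_2$, this gives $\tau_-\le\operatorname{tr}(KC)\le2S_2-\tau_-$, or

$$
-\delta\,\gamma_0\le\gamma\le(1+\delta)\,\gamma_0,\qquad\delta=\frac{|\tau_-|}{2S_2}>0 .\tag{11}
$$

Both limits are sharp by (5). For the lower one we take $\mathcal W$ to be the negative eigenspace of $C$, which needs one wire. For the upper one we take the positive eigenspace, which needs two. In particular, the half space is not optimal for any cloud.

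As an example, consider a spherical cloud. The exponential in (2) is a harmonic function, so the integral equals $Ne^{-kx_d}$ and

$$
S_p=\frac{g_DN^2(1+e_x^2)}{8\pi}\,\frac{(p+2)!}{(2x_d)^{p+3}}.\tag{12}
$$

With $\tau$ in units of $S_2/12$, equation (10) becomes $\tau^3-24\tau^2-90\tau+18=0$. Its negative root is $-3.466$, so $\delta=0.144$ for every polarization.

For a numerical estimate we follow [3] and use the non-dipolar Thomas-Fermi relations $M\omega_x^2\lambda_x^2=2g_sn_0$ and $N=8\pi n_0\lambda_x^3/15$. Here $n_0$ is the central density, $g_s$ the contact coupling and $\varepsilon_D=g_D/3g_s$. We find

$$
\gamma_0=\tfrac{3}{40}(1+e_x^2)\,\varepsilon_D\,(\lambda_x/x_d)^5 .\tag{13}
$$

For $^{52}$Cr with $\varepsilon_D=0.15$, $x_d=2\lambda_x$ and $e_x=0$, this is $\gamma_0=3.5\times10^{-4}$. No change of shape increases it by more than 15%.

## 4. Coupling of the center-of-mass motion with a circuit mode

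We now allow any finite number of ideal lumped capacitors in the superconductor. Their energy is a non-negative quadratic form of finite rank in the transported charge $\int j\,\mathrm dt$. We diagonalize it with respect to the inductive form $\|j\|^2+T(j)$. This gives orthonormal current patterns $u_\alpha$ with resonance frequencies $\Omega_\alpha>0$.

The remaining currents pass through no capacitor. They define a static response $K_0$, which takes the place of $K$ in (7). Short-circuiting all capacitors produces a superconductor of the kind treated in section 2. Applying (3) and (4) to it shows that, for every sheet current $b$,

$$
\langle b,K_0b\rangle+\sum_\alpha\langle u_\alpha,b\rangle^2\le\|b\|^2 .\tag{14}
$$

Mode $\alpha$, with current amplitude $I_\alpha=\dot Q_\alpha$, has the Lagrangian $\frac12I_\alpha^2-\frac12\Omega_\alpha^2Q_\alpha^2+I_\alpha\langle u_\alpha,b\rangle$. Its flux $\phi_\alpha=I_\alpha+\langle u_\alpha,b\rangle$ obeys

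$$
\ddot\phi_\alpha=-\Omega_\alpha^2I_\alpha .\tag{15}
$$

Thus $\phi_\alpha$ acts as a mechanical coordinate with mass $\Omega_\alpha^{-2}$ and potential energy $\frac12(\phi_\alpha-\langle u_\alpha,b\rangle)^2$. In equilibrium $I_\alpha=0$.

We combine all coordinates into $Z=(\xi,\delta\phi_\alpha/\Omega_\alpha)$. The linearized motion is $\ddot Z=-\mathcal AZ$, with

$$
(Z,\mathcal AZ')=(\xi,A\xi')+\sum_\alpha I_\alpha I_\alpha',\qquad I_\alpha=\delta\phi_\alpha-\langle u_\alpha,\delta b\rangle .\tag{16}
$$

For the translation $Z_0=(\xi_0,0)$ the currents are $c_\alpha=\langle u_\alpha,b_1\rangle/\sqrt{NM}$. Equations (9) and (14) give

$$
\sum_\alpha c_\alpha^2\le\gamma_0\,\omega_x^2 .\tag{17}
$$

Combining (7), (16) and (17), we find for every $Z$

$$
\big|(Z_0,(\mathcal A-\omega_x^2)Z)\big|=\Big|(R,\xi)+\sum_\alpha c_\alpha I_\alpha\Big|\le\rho\,\omega_x^2|Z|+\omega_x\Big(\gamma_0\sum_\alpha I_\alpha^2\Big)^{1/2}.\tag{18}
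$$

Let $Z_\nu$ be the normalized eigenmodes, with frequencies $\omega_\nu=\omega_x\sqrt{s_\nu}$ and overlaps $(Z_0,Z_\nu)=\sqrt{f_\nu}$. The strengths $f_\nu$ add up to one. They are directly observable, since after a kick with velocity $v_0$ the center of mass moves with $\dot X=v_0\sum_\nu f_\nu\cos\omega_\nu t$.

For a single eigenmode, write $\xi=\sqrt f\,\xi_0+\xi_\perp$. From (7) and $A\ge0$,

$$
(\xi,A\xi)\ge f\omega_x^2+(R,\,f\xi_0+2\sqrt f\,\xi_\perp)\ge(f-2\rho)\,\omega_x^2 .
$$

Equation (16) then implies $\sum_\alpha I_\alpha^2\le(s-f+2\rho)\,\omega_x^2$. Inserting this into (18) gives

$$
\sqrt f\,|s-1|\le\rho+\sqrt{\gamma_0\,(s-f+2\rho)} .\tag{19}
$$

This inequality is exact within the linearized Gross-Pitaevskii equation. It includes all collective modes of the BEC and assumes neither rigid motion nor the absence of degeneracies. For $f$ bounded away from zero, solving it for $|s-1|$ yields our main result,

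$$
\frac{|\omega_\nu-\omega_x|}{\omega_x}\le\frac12\sqrt{\gamma_0\,\frac{1-f_\nu}{f_\nu}}+O(\eta),\tag{20}
$$

with a remainder that is uniform over all circuits.

To see that (20) is sharp, apply (5) to the space spanned by $b_1$ and insert one capacitor into the wire. The short-circuited response tends to the projection onto $b_1$, while $K_0$ tends to zero. The single coupling constant therefore approaches the limit $c^2=\gamma_0\omega_x^2$ allowed by (17). The stream function of $b_1$ is $k\hat g=2\hat B_x/\mu_0$ at $x=0$. *The optimal current thus follows equally spaced contour lines of the normal field that the cloud produces on the surface.*

We tune the capacitor to $\Omega^2=\omega_x^2(1+\vartheta)$ with $\vartheta=O(\sqrt\eta)$, and assume that no shape mode of the BEC has the frequency $\omega_x$. The lateral center-of-mass modes do not couple to this coil. Indeed, $|\hat g|^2$ is even in $\mathbf k$, so $b_1$ is orthogonal to the lateral derivatives of $b$. Degenerate perturbation theory reduces (16) to

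$$
\omega_x^2\begin{pmatrix}1&\sqrt{\gamma_0}\\ \sqrt{\gamma_0}&1+\vartheta\end{pmatrix}+O(\eta).\tag{21}
$$

For $\vartheta=\sigma-\gamma_0/\sigma$, the vector $(\sqrt{\gamma_0},\sigma)$ is an eigenvector with $s=1+\sigma$ and $f=\gamma_0/(\gamma_0+\sigma^2)$. Its relative shift $\sigma/2$ saturates (20). Varying $\sigma$ covers every $f$ between 0 and 1 and both signs of the shift.

At $\vartheta=0$ there are two lines of equal strength. To leading order,

$$
\omega_\pm=\omega_x\big(1\pm\tfrac12\sqrt{\gamma_0}\big),\qquad
\dot X=v_0\cos\!\big(\tfrac12\sqrt{\gamma_0}\,\omega_xt\big)\cos\omega_xt .\tag{22}
$$

The oscillation has passed completely into the superconductor at the time

$$
t_*=\frac{\pi}{\sqrt{\gamma_0}\,\omega_x}.\tag{23}
$$

No other circuit is faster, even with many resonances. To show this, define

$$
\Delta^2=\sum_\nu f_\nu\frac{(s_\nu-1)^2}{\max(1,s_\nu)},\qquad Z=\sum_\nu\sqrt{f_\nu}\,\frac{s_\nu-1}{\max(1,s_\nu)}\,Z_\nu ,
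$$

at first with finite sums. For this $Z$ the left side of (18) is $\omega_x^2\Delta^2$. Moreover $|Z|\le\Delta$ and $\sum_\alpha I_\alpha^2\le(Z,\mathcal AZ)\le\omega_x^2\Delta^2$. We obtain the exact inequality

$$
\Delta\le\sqrt{\gamma_0}+\rho .\tag{24}
$$

The remaining step is of the Mandelstam-Tamm type [12]. By (24), the modes with $|s_\nu-1|>\eta^{1/3}$ have total strength $O(\eta^{1/3})$. For all other modes, $\omega_\nu-\omega_x=\frac12\omega_x(s_\nu-1)[1+O(\eta^{1/3})]$. The function $y\mapsto\cos\min(\sqrt y,\pi)$ is convex, non-increasing and nowhere larger than $\cos\sqrt y$. Jensen's inequality and (24) therefore bound the envelope of $\dot X/v_0$, for $t\le t_*$, by

$$
\Big|\sum_\nu f_\nu e^{i\omega_\nu t}\Big|\ge\sum_\nu f_\nu\cos(\omega_\nu-\omega_x)t\ge\cos\!\big(\tfrac12\sqrt{\gamma_0}\,\omega_xt\big)-O(\eta^{1/3}).\tag{25}
$$

The motion (22) attains this bound at every such time.

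In the $^{52}$Cr example of section 3, $\sqrt{\gamma_0}=1.9\times10^{-2}$. Each line in (22) is displaced by 0.94%, which is 27 times the mirror shift for the same cloud at the same distance. The transfer takes 27 trap periods. Even a line that keeps 90% of the strength can be displaced by nine times the mirror shift.

## 5. Coupling of the center-of-mass motion with the breather mode

The resonance found in [3] occurs when the breather frequency is $\Omega_B=2\omega_x$. We compare the mirror with a tuned coil to second order in the center-of-mass amplitude $x_s$ and to leading order in $\eta$. We assume that no other collective mode lies at $\omega_x$ or $2\omega_x$.

Let $q$ be the breather coordinate in the co-moving frame, normalized to have the kinetic energy $\frac12NM\dot q^2$. With $b_B=\partial b/\partial q$ we define

$$
\kappa=\frac{\|b_B\|}{\sqrt{NM}\,\Omega_B}=O(\sqrt\eta),\qquad q_0=\frac{x_s^2\,\langle b_2,b_B\rangle}{4\|b_B\|^2}.\tag{26}
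$$

The amplitude $q_0$ does not depend on $\eta$, and we suppose that it is not zero. In a harmonic trap the motion $X=x_s\cos\omega_xt$ does not drive $q$, so all driving comes from the superconductor.

For the mirror, expanding the factor $e^{-2kX}$ in $\frac12\|b\|^2$ gives the coupling energy $2\langle b_2,b_B\rangle X^2q$. Its resonant part leads to $\ddot q+\Omega_B^2q=-4q_0\kappa^2\Omega_B^2\cos\Omega_Bt$. Even with perfect tuning, the breather amplitude grows only as

$$
2|q_0|\,\kappa^2\Omega_Bt .\tag{27}
$$

Now take the coil with $u=b_B/\|b_B\|$, which is available by (5), and tune it to $\Omega_B$. The resonant part of the flux $\langle u,b\rangle$ comes from $\|b_B\|q+\frac12\langle u,b_2\rangle X^2$. It equals $\|b_B\|Y$, where $Y=q+q_0\cos\Omega_Bt$. The breather equation and (15) become

$$
\ddot Y+\Omega_B^2Y=\frac{\|b_B\|}{NM}\,I,\qquad\ddot I+\Omega_B^2I=-\|b_B\|\,\ddot Y .\tag{28}
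$$

The omitted terms are either non-resonant and $O(\sqrt\eta)$, or $O(\eta)$. Over times of order $\eta^{-1/2}$ both kinds change $q$ by $O(\sqrt\eta)$.

The eigenfrequencies of (28) are $\Omega_B(1\pm\kappa/2)$ to leading order. Starting from rest with $q=I=0$, we find

$$
q(t)=-2q_0\sin^2\!\big(\tfrac14\kappa\Omega_Bt\big)\cos\Omega_Bt .\tag{29}
$$

The coil produces the amplitude $2|q_0|$ at $t=2\pi/(\kappa\Omega_B)$. By (27), the mirror needs $t=1/(\kappa^2\Omega_B)$. The excitation time therefore drops from order $\eta^{-1}$ to order $\eta^{-1/2}$. We do not claim that this particular coil is optimal for the breather mode.

## 6. Discussion and Conclusion

We have found the limits of the eddy current effect on the center-of-mass motion of a dipolar BEC. Without capacitors, the attainable first-order shifts have the sharp limits (11). With capacitors, the sharp limit is (20) and the shortest transfer time is (23). The resonant limits depend on the cloud only through $\gamma_0$. Any calculation for the half space can therefore be converted directly into the optimum over all circuits.

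The upper bounds hold for every penetration depth. They are approached by fine windings with $\lambda_L\to0$, just as the perfect mirror requires $\lambda_L\to0$. These windings have a projected area $O(\ell a)\to0$. The solid angle, suggested in [3] as a measure for finite strips, thus does not control the effect for general structures. Permeable materials, active feedback and Josephson junctions biased to negative inductance lie outside the class considered here.

An experiment on the resonant effect would have to meet the following requirements:

- **Winding:** a coil with total inductance $L$ that picks up the flux $\Phi(X)$ gives the splitting $\sqrt{\zeta\gamma_0}\,\omega_x$, where $\zeta=\Phi'^2/(LS_2)\le1$. Consider a spherical cloud polarized along $x$ above a single ring of radius $r_0$ and wire radius $a$. Then $\Phi=\frac12\mu_0Nm\,r_0^2(r_0^2+x_d^2)^{-3/2}$ and $L\approx\mu_0r_0[\ln(8r_0/a)-2]$. For $r_0=\sqrt{3/7}\,x_d$ and $r_0/a=20$, equation (12) gives $\zeta\approx0.58$. One ring already yields three quarters of the optimal splitting.
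- **Capacitance:** at $x_d=14\,\mu$m this ring has $L\approx35$ pH, far too small to resonate at a trap frequency with a practical capacitor. Many turns or step-up flux transformers are needed, and their stray inductance lowers $\zeta$. In our example the splitting is still five times the mirror shift at $\zeta=0.01$.
- **Losses and temperature:** the quality factor must exceed $(\zeta\gamma_0)^{-1/2}$, and the thermal energy of the circuit mode must be small compared with $NM\omega_x^2x_s^2$. The second condition is the harder one. For $10^5$ atoms of $^{164}$Dy at 200 Hz and $x_s=2\,\mu$m, this energy corresponds to 12 mK. A superconducting resonator near 10 kHz has reached a quality factor above $10^5$ and has been operated at 60 mK [13].

Our results are thus limits on the coupling rather than a finished design. They show that the small shift found for the half space is not a limit of the eddy current mechanism, which in principle allows a complete exchange of motional energy between a BEC and a superconductor within a few tens of trap periods.
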